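\documentclass[aps,prl,onecolumn,10pt,notitlepage,a4paper]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Energy of a Brownian particle in a potential coupled to thermal vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle attached to a thermostat keeps moving when the thermostat is cooled to absolute zero. For a free particle and selected memory kernels, its mean kinetic energy is known to behave as $c\ln(1/c)$ at weak and as $\sqrt c$ at strong coupling $c$. We prove what becomes of both laws for an arbitrary kernel $\gamma(t)$ and in the presence of a nonlinear force. In every continuous confining or periodic potential the kinetic energy is never below the free value and is asymptotic to $\sqrt c/4$. For smooth potentials the next term, $\gamma'(0)/4\pi\gamma(0)$, is also independent of the potential. At weak coupling we treat periodic potentials of any shape and height. The kinetic energy then changes by $\zeta$ times the energy of a free Brownian particle with the band mass $m^*$, where $\zeta=\partial\ln m^*/\partial\ln M$ and $M$ is the bare mass. For Ohmic damping this gives the exact coefficient of $c\ln(1/c)$, with an error $O(c)$. The exponent $\zeta$ can be negative, so thermal vacuum can lower the kinetic energy. We also settle three conjectures of Spiechowicz and {\L}uczka on the role of the dissipation mechanism: two are false and one is true.
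\end{abstract}

\maketitle

Cooling an environment to absolute zero removes its thermal noise but not its vacuum fluctuations. A particle coupled to such a thermal vacuum shares a ground state with it, and its kinetic energy differs from that of an isolated particle. One example is an atom in an optical lattice immersed in a cold medium. Another is the phase across a Josephson junction shunted by a resistor, where the charging energy plays the role of kinetic energy. In both cases the force is nonlinear and the noise has memory.

Exact results are available mainly for the free particle and the harmonic oscillator \cite{hakim,grabert,weiss}. Their kinetic energy can be written as an average over thermostat frequencies \cite{partition}. The same representation holds for general confined systems \cite{luczka}, but the weight in it is then not known explicitly. Spiechowicz and {\L}uczka \cite{SL} studied how the zero-temperature energy of a free particle depends on the coupling $c$. They derived the law $c\ln(1/c)$ for the Drude and Debye kernels and the law $\sqrt c$ for the Drude and Lorentz kernels. They also formulated three conjectures on the ordering of the energy curves, and left the generality of their findings open.

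For nonlinear forces, the equilibrium state at positive temperature has been found in the ultrastrong coupling limit \cite{cresser} and in a local harmonic approximation \cite{maier,kumar}. Work on periodic potentials has concentrated on the dissipative localization transition \cite{schmid,fisher,capone}. Weakly damped junctions are usually described by projecting onto the lowest Bloch band, whose curvature defines an effective capacitance \cite{likharev,schon}, and their charge fluctuations have been computed numerically \cite{altimiras}. To our knowledge, the asymptotics of the kinetic energy in an anharmonic potential has not been established with a controlled error.

Here we remove both restrictions of Ref.~\cite{SL}, to special kernels and to a vanishing force. We first treat the free particle with any kernel. We then prove that the strong coupling law holds in every potential of a broad class, and derive the weak coupling law in a periodic potential. The latter is our main result and involves no expansion in the potential. Finally we decide the three conjectures. The proofs are given in Methods and in the Appendices.\\

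\noindent{\bf Model of a quantum Brownian particle in a potential}\\
We set $\hbar=1$ and use the Caldeira-Leggett Hamiltonian \cite{caldeira}, with the zero-point energy of the bath subtracted,
\begin{equation}\label{H}
H=\frac{p^2}{2M}+V(x)+\sum_{i=1}^N\left[\frac{p_i^2}{2m_i}+\frac{\kappa_i}{2}(q_i-x)^2-\frac{\omega_i}{2}\right],\qquad \kappa_i=m_i\omega_i^2 .
\end{equation}
It is the Hamiltonian of Ref.~\cite{SL}, with rescaled bath coordinates and an added potential. The spectral density and the memory kernel are
\begin{equation}
J(\omega)=\sum_i\kappa_i\delta(\omega-\omega_i),\qquad \gamma(t)=\int_0^\infty J(\omega)\cos(\omega t)\,d\omega,\qquad \gamma_0=\gamma(0)=\sum_i\kappa_i .
\end{equation}
We take the memory time $\tau_c$ as the unit of time, so that the dimensionless coupling is $c=\gamma_0/M$. The shape of the kernel is described by $\tilde\gamma=\gamma/\gamma_0$ or $\tilde J=J/\gamma_0$, and it is kept fixed when $c$ varies. Besides $\gamma_0$, the bath enters our formulas only through
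\begin{equation}\label{phi}
\phi(s)=\frac1M\int_0^\infty\frac{J(\omega)\,d\omega}{s^2+\omega^2}=c\,\frac{g(s)}{s},\qquad g(s)=\int_0^\infty e^{-st}\tilde\gamma(t)\,dt .
\end{equation}
The function $\phi(s)$ decreases with $s$, while $s^2\phi(s)$ increases to $c$.

Throughout, $V$ is continuous, $\min V=0$, and $V$ is either confining ($V\to\infty$ as $|x|\to\infty$) or periodic with period $\ell$. In the periodic case, which includes $V=0$, wave functions are invariant under a common shift of all coordinates by $\ell$ and are normalized per period. Then $H$ has a unique positive ground state $\Psi$. We denote its energy by $\cE_V$ and study
\begin{equation}
E_V(c)=\langle\Psi,p^2\Psi\rangle/2M .
\end{equation}
The isolated particle has ground state energy $\epsilon_0$ and kinetic energy $E_V(0)$.

In the thermodynamic limit $J$ tends weakly to an arbitrary non-zero finite measure on $(0,\infty)$, and $E_V$ and $\cE_V$ stand for any accumulation points of the finite-bath values. We prove all estimates involving $V$ for finite $N$, with constants that do not depend on the bath. They pass to the limit by dominated convergence, because $\phi$ converges pointwise and $\phi\le c/s^2$.

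For $V=0$ we use the subscript $f$. The zero-temperature limits of the standard Matsubara sums \cite{grabert,weiss} are
\begin{equation}\label{free}
E_f(c)=\frac1{2\pi}\int_0^\infty\frac{\phi}{1+\phi}\,ds,\qquad \cE_f(c)=\frac1{2\pi}\int_0^\infty\ln(1+\phi)\,ds .
\end{equation}
They are rederived in Appendix B. The function $E_f$ is the energy studied in Ref.~\cite{SL}. For a sharp cutoff it includes the isolated mode above the band of bath frequencies \cite{spreng}. We also need the difference $D=\cE_f-E_f$. By Appendix A,
\begin{equation}\label{apriori}
E_f\le\sqrt c/4,\qquad \cE_f\le\sqrt c/2,\qquad 0\le D\le E_f .
\end{equation}

\noindent{\bf Results: Kinetic energy at zero temperature}\\
\noindent{\bf Free particle with an arbitrary kernel. }
The statements of this subsection are direct consequences of Eq.~(\ref{free}) and are proved in Appendix A. For every kernel, $E_f(c)/\sqrt c$ increases to $1/4$. If the derivative $\tilde\gamma'(0^+)$ exists and is finite, then
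\begin{equation}\label{freestrong}
E_f(c)=\frac{\sqrt c}{4}+\frac{\tilde\gamma'(0^+)}{4\pi}+o(1),\qquad c\to\infty .
\end{equation}
As $c\to0$, the ratio $E_f(c)/c$ tends to $\frac14\int_0^\infty\tilde J(\omega)\,d\omega/\omega$, which may be infinite. We call a kernel {\it Ohmic} if $g(s)\to\eta\in(0,\infty)$ as $s\to0$ and $\int_0^1|g(s)-\eta|\,ds/s<\infty$. For such kernels
\begin{equation}\label{freeweak}
E_f(c)=\frac{\eta}{2\pi}\,c\ln(1/c)+O(c),\qquad D(c)=O(c),\qquad c\to0 .
\end{equation}
All kernels of Ref.~\cite{SL} are Ohmic. Their constants are listed in Table~\ref{tab}.\\

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Kernel $\tilde\gamma(t)$ & $\eta$ (weak coupling) & $\tilde\gamma'(0^+)$ (strong coupling)\\ \hline
Debye, $\sin t/t$ & $\pi/2$ & $0$\\ \hline
Lorentz, $1/(1+t^2)$ & $\pi/2$ & $0$\\ \hline
Drude, $e^{-t}$ & $1$ & $-1$\\ \hline
Algebraic, $(1+t)^{-n}$, $n>1$ & $1/(n-1)$ & $-n$\\ \hline
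\end{tabular}
\caption{The two constants through which a kernel enters the asymptotic laws.}
\label{tab}
\end{table}

\noindent{\bf Strong coupling in an arbitrary potential. }
Let $P=p+\sum_ip_i$ be the total momentum and $L=H-\cE_V\ge0$. For a finite bath we prove in Appendix B the identity
\begin{equation}\label{identity}
E_V=E_f+\frac{1}{\pi M}\int_0^\infty\frac{ds}{[1+\phi(s)]^2}\left\langle P\Psi,\frac{L}{L^2+s^2}P\Psi\right\rangle .
\end{equation}
It is akin to the decomposition of the mobility into a free part and a force correlation \cite{fisher}. The last term is non-negative, so no potential brings the kinetic energy below the free value. Together with a variational estimate, this gives the following result.

{\it For every potential, every kernel and every coupling,}
\begin{equation}\label{sandwich}
E_f(c)\le E_V(c)\le\left[\sqrt{E_f(c)}+\sqrt{\epsilon_0}\,\right]^2 .
\end{equation}
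{\it In particular, $E_V(c)/\sqrt c\to1/4$ as $c\to\infty$.}

More is true if there are constants $\Lambda_0,\Lambda_1\ge0$ such that
\begin{equation}\label{smooth}
V(x+a)+V(x-a)-2V(x)\le a^2[\Lambda_0+\Lambda_1V(x)]\quad\mbox{for all $x$ and $|a|\le1$}.
\end{equation}
This covers all confining polynomials, including double wells, and all periodic $C^2$ potentials. Under this condition
\begin{equation}\label{rate}
0\le E_V(c)-E_f(c)\le\frac{1}{2\pi c\,g(1)}+\frac{\Lambda_0+\Lambda_1\epsilon_0}{8M\sqrt{c\,g(1)}} .
\end{equation}
Hence the two-term expansion (\ref{freestrong}) holds for $E_V$ as well. In dimensional form it reads
\begin{equation}\label{strongdim}
E_V=\frac\hbar4\sqrt{\frac{\gamma_0}{M}}+\frac{\hbar}{4\pi}\frac{\gamma'(0^+)}{\gamma_0}+o(1).
\end{equation}

\noindent{\bf Weak coupling in a periodic potential. }
Let $\epsilon(k)$ be the lowest Bloch band of the isolated particle, so that $\epsilon(0)=\epsilon_0$. We define the band mass, its logarithmic derivative at fixed $V$, and a rescaled coupling,
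\begin{equation}
\frac1{m^*}=\epsilon''(0),\qquad \zeta=\frac{\partial\ln m^*}{\partial\ln M},\qquad c_*=\frac{\gamma_0}{m^*}=\frac{M}{m^*}\,c .
\end{equation}
Thus $E_f(c_*)$ is the energy of a free particle of mass $m^*$ in the same bath. Our main result is proved in Appendix C.

{\it For every periodic potential there are constants $c_0,C>0$, depending only on $V$ and $M$, such that for every bath with $c<c_0$}
\begin{align}
\left|\cE_V-\epsilon_0-\cE_f(c_*)\right|&\le C c,\label{ground}\\
\left|E_V(c)-E_V(0)-\zeta E_f(c_*)\right|&\le C\left[c+\sqrt{c\,D(c_*)}\right].\label{main}
\end{align}

Equations (\ref{apriori}) and (\ref{freeweak}) turn this into a classification of all kernels. If $\int\tilde J\,d\omega/\omega<\infty$, the kinetic energy changes only by $O(c)$. Otherwise it changes by $[\zeta+o(1)]E_f(c_*)$. For every Ohmic kernel,
\begin{equation}\label{ohmic}
E_V(c)=E_V(0)+\zeta\,\frac{M}{m^*}\,\frac{\eta}{2\pi}\,c\ln(1/c)+O(c).
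\end{equation}
For $V=0$ we have $m^*=M$ and $\zeta=1$, and the free law is recovered.

The factor $\zeta$ shows that it is not enough to replace $M$ by $m^*$. For the shallow potential $V=V_1(1+\cos Gx)$, second order perturbation theory gives $\epsilon(k)\approx V_1+k^2/2M-MV_1^2/(G^2-4k^2)$. Therefore
\begin{equation}
\frac M{m^*}=1-\frac{8M^2V_1^2}{G^4}+O(V_1^4),\qquad \zeta\frac M{m^*}=1+\frac{8M^2V_1^2}{G^4}+O(V_1^4).
\end{equation}
The particle becomes heavier, yet the logarithmic term is enhanced.\\

\noindent{\bf Thermal vacuum can lower the kinetic energy. }
The free energy curve $E_f(c)$ is increasing, and one might expect the same of $E_V(c)$. This is false. In Appendix D we construct smooth periodic potentials, with two unequal wells per period, for which {\it $\zeta$ is negative and arbitrarily large in modulus}. By Eq.~(\ref{ohmic}), every Ohmic bath then gives $E_V(c)<E_V(0)$ for all sufficiently small $c>0$. Since $E_V\to\infty$ at strong coupling, the curve $E_V(c)$ is not monotonic.\\

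\noindent{\bf Average energy and the dissipation mechanism. }
We now turn to the conjectures of Ref.~\cite{SL}. They concern the free particle and compare two kernels at the same $c$.
\begin{enumerate}
\item {\it If $\gamma_1<\gamma_2$ on $(0,\tau_c)$, then $E_1<E_2$.} This is false. Take $\tilde\gamma_1=(1+t)^{-3/2}$ and $\tilde\gamma_2=e^{-t}$. The first kernel is a positive mixture of exponentials, so $J_1\ge0$. The concave function $\frac32\ln(1+t)-t$ vanishes at $t=0$ and is positive at $t=1$, so $\tilde\gamma_1<\tilde\gamma_2$ on $(0,1]$. Nevertheless, Eq.~(\ref{freeweak}) gives $E_1/E_2\to2$ as $c\to0$. By Eq.~(\ref{freestrong}), $E_1-E_2\to-1/8\pi$ as $c\to\infty$. The curves cross, so no quantifier independent of $c$ can order all kernels.

\item {\it If $J_1<J_2$ on $(0,1/\tau_c)$, then $E_1<E_2$.} This is also false. Take $\tilde J_1=(2+3\omega^2)e^{-\omega}/8$ and the Drude density $\tilde J_2=2/[\pi(1+\omega^2)]$, both of unit weight. On $(0,1)$ we have $e^\omega\ge1+\frac32\omega^2$, and hence $\tilde J_1\le1/4<1/\pi\le\tilde J_2$. But $\tilde\gamma_1'(0)=0$, so $E_1-E_2\to1/4\pi$ as $c\to\infty$.

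\item {\it At fixed $c$ the energy has no positive lower bound over kernels.} This is true. Replacing $\tilde\gamma(t)$ by $\tilde\gamma(\lambda t)$ replaces $s^2\phi(s)$ by its value at $s/\lambda$. This value decreases strictly to zero as $\lambda\to\infty$, and by Eq.~(\ref{free}) so does $E_f$.
\end{enumerate}
A valid criterion also follows from Eq.~(\ref{free}): if $g_1(s)\le g_2(s)$ for all $s>0$, then $E_1\le E_2$ for all $c$. Integration by parts shows that it suffices to order the primitives $\int_0^t\tilde\gamma$, or the primitives $\int_0^\omega\tilde J$, on the whole half-line. The inequalities
\[
\min(\omega,1)\ge1-e^{-\omega},\qquad \frac1{1+t^2}\ge e^{-t},\qquad 1-e^{-t}\ge\frac t{1+t}
\]
then prove, for every $c$, the sequence Debye $\ge$ Lorentz $\ge$ Drude $\ge$ algebraic with $n=2,4,6$, in which Ref.~\cite{SL} ranks its examples. The rule based on $\gamma'(0)$ proposed there is correct at sufficiently strong coupling. By Eq.~(\ref{strongdim}) it is then correct in every potential satisfying (\ref{smooth}).\\

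\noindent{\bf Discussion}\\
\noindent{\bf Partition of the acquired energy. }
Appendix C also shows that, within the error (\ref{main}), the total energy $\langle p^2/2M+V\rangle$ of the particle exceeds $\epsilon_0$ by $E_f(c_*)$. The fraction $\zeta$ of this gain is kinetic and the fraction $1-\zeta$ is potential. The reason is that the bath spreads the quasimomentum around the bottom of the band. The kinetic energy of a Bloch state is $-M\partial_M\epsilon(k)$, and its curvature at $k=0$ is $\zeta/m^*$. When $\zeta<0$, the loss of kinetic energy is outweighed by the gain of potential energy.\\

\noindent{\bf Josephson junction. }
Consider a junction with charging energy $E_C$, any Josephson energy, and a shunt resistance $R_s$ with a fixed Ohmic cutoff. Then $M=1/8E_C$ and $\gamma_0\eta=\alpha/2\pi$, where $\alpha=h/4e^2R_s$. Writing $m^*=1/8E_C^*$, we obtain from Eq.~(\ref{ohmic}) the variance of the capacitor charge $2e\hat n$,
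\begin{equation}
\langle\hat n^2\rangle=\langle\hat n^2\rangle_{\alpha=0}+\frac{\partial E_C^*}{\partial E_C}\,\frac{\alpha}{2\pi^2}\ln(1/\alpha)+O(\alpha).
\end{equation}
The first term refers to zero offset charge. No assumption about localization of the phase is needed.\\

\noindent{\bf Temperature. }
For the free particle at temperature $T$, with $k_B=1$, the first integral in (\ref{free}) is replaced by $T/2+T\sum_{n\ge1}[\phi/(1+\phi)](2\pi nT)$ \cite{grabert}. The function $\phi/(1+\phi)$ is decreasing and bounded by one, so this expression differs from $E_f$ by at most $T/2$. The law $\sqrt c/4$, whose exponent was obtained at $T>0$ for the Drude kernel in Ref.~\cite{SL}, therefore holds for every kernel at any fixed temperature.\\

\noindent{\bf Conclusions}\\
The two asymptotic laws of a Brownian particle in thermal vacuum are universal to different degrees. At strong coupling the leading term depends neither on the shape of the kernel nor on the potential. At weak Ohmic coupling a periodic potential multiplies the logarithmic term by $\zeta M/m^*$, a number fixed by the isolated particle which can have either sign. The two regimes probe different properties of the kernel, its initial slope and its integral, and this is why energy curves can cross.

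Our results with a potential concern the ground state of a particle in one dimension. We have not proved relaxation to this state, and we have not treated positive temperature in a potential or weak coupling in a confining one.\\

\noindent{\bf Methods}\\
We pass to the coordinates $x$ and $y_i=q_i-x$, whose conjugate momenta are $P$ and $p_i$. With $A=-\sum_ip_i$ we have $p=P+A$ and
\begin{equation}\label{LLP}
H=\frac{(P+A)^2}{2M}+V(x)+H_B,\qquad H_B=\sum_i\omega_ia_i^\dagger a_i,\qquad A=\sum_if_i(a_i+a_i^\dagger).
\end{equation}
Here $f_i^2=m_i\omega_i/2$, so $\sum_i\omega_if_i^2=\gamma_0/2$. In the representation where the $p_i$ are multiplication operators, $H_B$ is a Schr\"odinger operator with the differential part $-\sum_i(\kappa_i/2)\,\partial^2/\partial p_i^2$.

We need two inequalities for a free particle of arbitrary mass $m$. Let $F=p^2/2m+H_B-\cE_f(\gamma_0/m)$ and $M_t=m+\sum_im_i$. An orthogonal transformation of the mass-weighted coordinates to normal modes gives
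\[
F=\frac{P^2}{2M_t}+\sum_\nu\Omega_\nu b_\nu^\dagger b_\nu,\qquad p=b+b^\dagger,\qquad b=\frac{mP}{2M_t}+\sum_\nu e_\nu\sqrt{\frac{m\Omega_\nu}{2}}\,b_\nu,
\]
with real $e_\nu$ and $m/M_t+\sum_\nu e_\nu^2=1$. The $b_\nu$ commute with $P$, so what follows also holds when $P$ is replaced by any real number. The Cauchy-Schwarz inequality and Eq.~(\ref{apriori}) yield
\begin{equation}\label{b}
b^\dagger b\le\frac m2F,\qquad \sigma^2\equiv[b,b^\dagger]=2mE_f(\gamma_0/m)\le\frac12\sqrt{m\gamma_0}.
\end{equation}
For a real function $f$ we have $[b,f(p)]=\sigma^2f'(p)$. In any normalized state $\Phi$ this gives
\begin{equation}\label{stein}
\langle p f(p)\rangle=\sigma^2\langle f'(p)\rangle+2\,{\rm Re}\,\langle f(p)\Phi,b\Phi\rangle,
\end{equation}
an operator version of the Gaussian identity used in Stein's method \cite{stein}.

For $f=p$, Eq.~(\ref{stein}) gives $\|p\Phi\|^2\le\sigma^2+2\|p\Phi\|\|b\Phi\|$. Hence $\|p\Phi\|\le\sigma+2\|b\Phi\|$, and by (\ref{b})
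\begin{equation}\label{second}
\langle p^2/2m\rangle^{1/2}\le E_f(\gamma_0/m)^{1/2}+\langle F\rangle^{1/2}.
\end{equation}
Next let $\Phi$ be supported in $|p|\le k_0$ and take $f=p^3$. We use $\langle p^2\rangle\le\langle p^4\rangle^{1/2}$ and $\|p^3\Phi\|\le k_0\langle p^4\rangle^{1/2}$ to get $\langle p^4\rangle^{1/2}\le3\sigma^2+2k_0\|b\Phi\|$. Squaring and applying (\ref{b}), we find
\begin{equation}\label{fourth}
\langle p^4\rangle\le5m\gamma_0+4mk_0^2\langle F\rangle .
\end{equation}

\noindent{\bf Appendix A. The free particle}\\
The first two bounds in (\ref{apriori}) follow from $\phi\le c/s^2$, and $D\ge0$ follows from $\ln(1+\phi)\ge\phi/(1+\phi)$. Since $s^2\phi$ is increasing, $-s\phi'\le2\phi$. Integration by parts gives $2\pi\cE_f=\int(-s\phi')\,ds/(1+\phi)\le4\pi E_f$, that is, $D\le E_f$.

{\it Strong coupling.} The function $r(s)=sg(s)$ increases to $1$. Substituting $s=\sqrt c\,z$, we obtain
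\[
\frac{E_f}{\sqrt c}=\frac1{2\pi}\int_0^\infty\frac{r(\sqrt c\,z)}{z^2+r(\sqrt c\,z)}\,dz,
\]
which increases to $1/4$. Suppose that $a=-\tilde\gamma'(0^+)$ is finite. Then $0\le1-\tilde\gamma(t)\le{\rm const}\cdot t$, so
\[
\rho(s)\equiv s[1-r(s)]=\int_0^\infty e^{-u}\,s\,[1-\tilde\gamma(u/s)]\,du
\]
is bounded and tends to $a$ as $s\to\infty$. Moreover,
\[
2\pi\left(\frac{\sqrt c}4-E_f\right)=\int_0^\infty\frac{c\,s^2(1-r)}{(s^2+c)(s^2+cr)}\,ds .
\]
For $s\le1$ the integrand is at most $1/[1+\phi(1)]\to0$. The range $s\ge1$ contributes
\[
\int_{1/\sqrt c}^\infty\frac{z\,\rho(\sqrt c\,z)\,dz}{(1+z^2)[z^2+r(\sqrt c\,z)]}\to\frac a2 ,
\]
by dominated convergence, since $r\ge r(1)>0$ there. This proves (\ref{freestrong}).

{\it Weak coupling.} By monotone convergence, $E_f/c\to\int g\,ds/(2\pi s)=\frac14\int\tilde J\,d\omega/\omega$. For an Ohmic kernel write $2\pi E_f=\int cg\,ds/(s+cg)$. The range $s\ge1$ contributes at most $c$, because $g\le1/s$. For $s\le1$, replacing $g$ by $\eta$ changes the integrand by at most $c|g-\eta|/s$. The remaining integral equals $c\eta\ln(1+1/c\eta)$, which gives the first part of (\ref{freeweak}).

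For the second part, note that $B=\sup g$ is finite and that $\ln(1+\phi)-\phi/(1+\phi)$ increases with $\phi$. Using $\phi\le cB/s$ we get
\[
2\pi D\le cB\int_0^\infty\left[\ln(1+1/z)-\frac1{1+z}\right]dz=cB .
\]
Finally, $|g(s)-g(0)|\le\int\min(1,st)|\tilde\gamma(t)|\,dt$. Hence a kernel is Ohmic if $\int|\tilde\gamma|\ln(2+t)\,dt<\infty$ and $\eta=\int\tilde\gamma\,dt>0$. The Debye kernel is Ohmic because its transform is $g(s)=\arctan(1/s)$.\\

\noindent{\bf Appendix B. Arbitrary potential: strong coupling}\\
{\it The identity (\ref{identity}).} In the original coordinates introduce the real square-integrable functions
\[
v=\partial_x\Psi,\qquad v_i=\partial_{q_i}\Psi,\qquad w=v+\sum_iv_i=iP\Psi,\qquad \xi_i=(q_i-x)\Psi .
\]
Differentiating the equation $L\Psi=0$ with respect to $q_i$, and multiplying it by $q_i-x$, gives
\[
Lv_i=-\kappa_i\xi_i,\qquad L\xi_i=v/M-v_i/m_i .
\]
These relations hold as distributions. Since $H$ is essentially self-adjoint on smooth functions of compact support, they also show that $v_i$ and $\xi_i$ belong to its domain. For $u=\sum_iv_i/(s^2+\omega_i^2)$ it follows that
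\begin{equation}\label{u}
(1+\phi)v=w-(L^2+s^2)u .
\end{equation}
Integration by parts gives $2\langle v,\xi_i\rangle=1$ and $\langle w,\xi_i\rangle=0$. Therefore $2\langle v,Lu\rangle=-M\phi$ and $\langle w,Lu\rangle=0$. Define $\chi[f]=2\langle f,L(L^2+s^2)^{-1}f\rangle$. Using (\ref{u}) twice, we find
\begin{equation}\label{chi}
(1+\phi)^2\chi[v]=\chi[w]+2\langle(L^2+s^2)u,Lu\rangle=\chi[w]+M\phi(1+\phi).
\end{equation}
The vector $v$ is orthogonal to $\Psi$, which spans the kernel of $L$. The spectral theorem then gives $2ME_V=\|v\|^2=\pi^{-1}\int_0^\infty\chi[v]\,ds$. Inserting (\ref{chi}) proves (\ref{identity}) and the lower bound in (\ref{sandwich}).

For $V=0$ we have $w=0$, and the first formula in (\ref{free}) results. The second follows by integrating the Hellmann-Feynman relation $E_f=-M\partial_M\cE_f$ at fixed $J$, starting from $\cE_f=0$ at $M=\infty$.

{\it The upper bound in (\ref{sandwich}).} We use a product trial state, as in the binding argument of Ref.~\cite{gll}. Let $\psi(x)$ be the real ground state of the isolated particle and $\Phi(y)$ the ground state of $A^2/2M+H_B$. In the state $\psi\Phi$ the cross term in (\ref{LLP}) has zero mean, so $\cE_V\le\epsilon_0+\cE_f$. With $m=M$, this means that in the true ground state
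\begin{equation}\label{binding}
\langle F\rangle+\langle V\rangle\le\epsilon_0 .
\end{equation}
Both terms are non-negative, and Eq.~(\ref{second}) completes the proof.

{\it The bound (\ref{rate}).} We need two sum rules. First, for real $f\in C^1$ of compact support,
\[
2\langle v,f\Psi\rangle=-\langle\partial_xf\rangle,\qquad \langle f\Psi,Lf\Psi\rangle\ge\langle(\partial_xf)^2\rangle/2M .
\]
Hence $\langle v,\varphi\rangle^2\le(M/2)\langle\varphi,L\varphi\rangle$ for $\varphi=f\Psi$, and by density for all real $\varphi$ in the form domain. For $\varphi=L(L^2+s^2)^{-1}v$ we have $\langle\varphi,L\varphi\rangle\le\langle v,\varphi\rangle=\chi[v]/2$, so $\chi[v]\le M$. By (\ref{chi}),
\begin{equation}\label{low}
\chi[w]/(1+\phi)^2\le M/(1+\phi).
\end{equation}

Second, let $\Psi_a$ be $\Psi$ with all coordinates shifted by $a$. By (\ref{smooth}) it belongs to the form domain, and $\langle\Psi_a,L\Psi_a\rangle=\langle V(x+a)-V(x)\rangle$. The quotient $(\Psi-\Psi_a)/a$ tends to $w$ as $a\to0$. Lower semicontinuity of the form, together with (\ref{smooth}) and (\ref{binding}), gives
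\begin{equation}\label{high}
s^2\chi[w]\le2\langle w,Lw\rangle\le\liminf_{a\to0}\frac{\langle V(x+a)+V(x-a)-2V(x)\rangle}{a^2}\le\Lambda_0+\Lambda_1\epsilon_0 .
\end{equation}
In Eq.~(\ref{identity}) we use (\ref{low}) and $\phi(s)\ge\phi(1)$ for $s\le1$. For $s\ge1$ we use (\ref{high}) and $\phi(s)\ge\phi(1)/s^2$. Since $\int_0^\infty s^2ds/[s^2+\phi(1)]^2=\pi/(4\sqrt{\phi(1)})$ and $\phi(1)=cg(1)$, Eq.~(\ref{rate}) follows.\\

\noindent{\bf Appendix C. Periodic potential: weak coupling}\\
All constants below, including those in the symbol $O$, depend only on $V$ and $M$. We write $E_*,\cE_*,D_*,\phi_*$ for the free quantities at the coupling $c_*$, and put $R=c+\sqrt{cD_*}$ and $G=2\pi/\ell$. On $\ell$-periodic functions of $x$ define
\[
h_0(k)=(P+k)^2/2M,\qquad h(k)=h_0(k)+V .
\]
Then $H=h(A)+H_B$ and $E_V=\langle h_0(A)\rangle$. We regard $\Psi$ as a function of $p_1,\dots,p_N$ whose values are periodic functions of $x$. Note that $h(k+G)=e^{-iGx}h(k)e^{iGx}$.

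We use the following standard facts \cite{reed,eastham}. The lowest eigenvalue $\epsilon(k)$ of $h(k)$ is even, $G$-periodic and strictly increasing on $[0,G/2]$, and $\epsilon''(0)>0$. For $|k|<G/2$ it is simple and analytic in $k$ and $M$, with a smooth normalized eigenvector $u_k$. We fix $k_0<G/2$ and $C_1$ such that
\begin{equation}\label{band}
|\epsilon(k)-\epsilon_0-k^2/2m^*|\le C_1k^4\quad\mbox{for }|k|\le k_0,\qquad 8C_1m^*k_0^2\le1 .
\end{equation}
On this interval $Q(k)=1-|u_k\rangle\langle u_k|$ satisfies $Q\le C(h-\epsilon)$. We extend $Q$ to the intervals $|k-nG|\le k_0$ by conjugation with $e^{inGx}$. For integer $n$ put
\[
A_n=A-nG,\qquad F_n=A_n^2/2m^*+H_B-\cE_*\ge0 .
\]
This is the operator $F$ of Methods with $m=m^*$ and $P=-nG$.

{\it 1. A trial state.} Let $\Phi$ be the real Gaussian ground state of $F_0$, and let $\theta(k)$ be the point of $[-k_0,k_0]$ closest to $k$. We take the trial state $u_{\theta(A)}\Phi$. For all real $k$,
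\[
\langle u_{\theta(k)},h(k)u_{\theta(k)}\rangle\le\epsilon_0+k^2/2m^*+Ck^4 .
\]
For $|k|\le k_0$ this is (\ref{band}), and elsewhere the left side is at most $C(1+k^2)$. Since ${\rm Re}\langle u_k,\partial_ku_k\rangle=0$, the factor $u_{\theta(A)}$ raises $\langle H_B\rangle$ by at most $(\gamma_0/2)\sup_{|k|\le k_0}\|\partial_ku_k\|^2$. In the state $\Phi$ we have $\langle A^4\rangle=3\sigma^4\le m^*\gamma_0$. Therefore
\begin{equation}\label{trial}
\cE_V\le\epsilon_0+\cE_*+Cc .
\end{equation}

{\it 2. Localization of the quasimomentum.} Choose a smooth $G$-periodic function $\vartheta(k)$ that equals $0$ within a distance $k_0/2$ of the points $nG$ and equals $\pi/2$ beyond the distance $k_0$. Let $j_\infty=\sin\vartheta$. Let $j_n=\cos\vartheta$ for $|k-nG|\le k_0$ and $j_n=0$ elsewhere. Then $\sum_nj_n^2+j_\infty^2=1$, where $\sum_n$ always runs over the integers. We put $\Psi_n=j_n(A)\Psi$ and $\langle\,\cdot\,\rangle_n=\langle\Psi_n,\cdot\,\Psi_n\rangle$, and similarly for $\infty$.

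Functions of $A$ commute with the partition. For $H_B$, the product rule gives the IMS localization formula \cite{cycon},
\begin{equation}\label{ims}
\sum_n\langle H_B\rangle_n+\langle H_B\rangle_\infty=\langle H_B\rangle+\frac{\gamma_0}2\langle\vartheta'(A)^2\rangle=\langle H_B\rangle+O(c).
\end{equation}
For integer $n$, Eqs.~(\ref{band}) and (\ref{fourth}) yield
\begin{align*}
\langle H-\epsilon_0-\cE_*\rangle_n&\ge\langle F_n-C_1A_n^4\rangle_n+\langle h-\epsilon\rangle_n\\
&\ge\tfrac12\langle F_n\rangle_n+\langle h-\epsilon\rangle_n-Cc\|\Psi_n\|^2 ,
\end{align*}
where $h$ and $\epsilon$ are evaluated at $A$. On the support of $j_\infty$ we have $h-\epsilon_0\ge\delta\equiv\epsilon(k_0/2)-\epsilon_0>0$. By (\ref{apriori}) we can choose $c_0$ so that $\cE_*\le\delta/2$ for $c<c_0$. Then
\[
\langle H-\epsilon_0-\cE_*\rangle_\infty\ge\tfrac12\langle h-\epsilon_0\rangle_\infty+\langle H_B\rangle_\infty .
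\]
Adding these inequalities and using (\ref{ims}), we get $\cE_V-\epsilon_0-\cE_*\ge Z/2-Cc$, where
\[
Z=\sum_n\langle F_n\rangle_n+\sum_n\langle h-\epsilon\rangle_n+\langle h-\epsilon_0\rangle_\infty+\langle H_B\rangle_\infty
\]
is a sum of non-negative terms. Comparison with (\ref{trial}) proves (\ref{ground}) and shows that $Z=O(c)$. With one more use of (\ref{fourth}), it follows that
\begin{equation}\label{small}
\|\Psi_\infty\|^2=O(c),\qquad \sum_n\langle Q\rangle_n=O(c),\qquad \sum_n\langle A_n^4\rangle_n=O(c).
\end{equation}

{\it 3. Variance of the quasimomentum.} We vary the mass in the free problem, in the spirit of the convexity argument of Griffiths \cite{griffiths}. Let $|\lambda|\le1/2$ and $z=\phi_*/(1+\phi_*)$. The operator $(1+\lambda)A_n^2/2m^*+H_B$ is bounded below by $\cE_f((1+\lambda)c_*)$. By Eq.~(\ref{free}),
\[
F_n+\lambda\left(\frac{A_n^2}{2m^*}-E_*\right)\ge\frac1{2\pi}\int_0^\infty[\ln(1+\lambda z)-\lambda z]\,ds\ge-\frac{\lambda^2}{2\pi}\int_0^\infty z^2ds\ge-2\lambda^2D_* .
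\]
The last step uses $2\pi D_*=\int[-\ln(1-z)-z]\,ds\ge\frac12\int z^2ds$. Put $X=\sum_n\langle A_n^2/2m^*-E_*\rangle_n$. Taking expectations and summing over $n$ gives $Z+\lambda X\ge-2\lambda^2D_*$. We choose $\lambda$ with the sign opposite to that of $X$ and with modulus $\min(1/2,\sqrt{c/D_*})$. This gives $X=O(R)$, and by (\ref{small})
\begin{equation}\label{var}
\sum_n\langle A_n^2/2m^*\rangle_n=E_*+O(R).
\end{equation}
Since $H_B=F_n+D_*-(A_n^2/2m^*-E_*)$, Eq.~(\ref{ims}) now implies
\begin{equation}\label{HB}
\langle H_B\rangle=D_*+O(R)\le C(c+D_*).
\end{equation}
Subtracting this from (\ref{ground}) gives $\langle p^2/2M+V\rangle=\epsilon_0+E_*+O(R)$, as stated in the Discussion.

{\it 4. The kinetic energy.} We have $E_V=\sum_n\langle h_0\rangle_n+\langle h_0\rangle_\infty$. The last term is $O(c)$, because $0\le h_0\le h$ and both $Z$ and $\|\Psi_\infty\|^2$ are $O(c)$. For $|k|\le k_0$ define
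\[
K(k)=\langle u_k,h_0u_k\rangle,\qquad v_k=(h-\epsilon)^{-1}Qh_0u_k,\qquad S=|v_k\rangle\langle u_k|-|u_k\rangle\langle v_k| .
\]
The vector $v_k$ is smooth in $k$, since $Qh_0u_k=-QVu_k$ and $h-\epsilon$ has a gap on the range of $Q$. A direct computation gives
\begin{equation}\label{split}
h_0=K\,(1-Q)+Qh_0Q+[h,S].
\end{equation}
Conjugation with $e^{inGx}$ extends this to $|k-nG|\le k_0$. We estimate the three terms in turn.

The function $K(k)=-M\partial_M\epsilon(k)$ is even, with $K(0)=E_V(0)$ and $K''(0)=-M\partial_M(1/m^*)=\zeta/m^*$. Thus $K(k)=E_V(0)+\zeta k^2/2m^*+O(k^4)$. By (\ref{small}) and (\ref{var}), the first term in (\ref{split}) contributes $E_V(0)+\zeta E_*+O(R)$.

The second term obeys $0\le Qh_0Q\le h-\epsilon+\epsilon Q\le C(h-\epsilon)$. It therefore contributes $O(c)$.

The third term contributes $\langle[h(A),\tilde S(A)]\rangle$, where $\tilde S(k)=\sum_nj_n(k)^2S(k)$. The operators $\tilde S$, $\tilde S'$, $h\tilde S$ and $\tilde Sh$ are bounded uniformly in $k$. So $\tilde S(A)$ preserves the form domain of $H$, and $\langle[H,\tilde S(A)]\rangle=0$ in the eigenstate $\Psi$. From Eq.~(\ref{LLP}),
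\[
[H_B,\tilde S(A)]=\sum_i\omega_if_i\left[a_i^\dagger\tilde S'(A)-\tilde S'(A)a_i\right].
\]
The Cauchy-Schwarz inequality and Eq.~(\ref{HB}) then give
\[
|\langle[h(A),\tilde S(A)]\rangle|=|\langle[H_B,\tilde S(A)]\rangle|\le\sup_k\|\tilde S'(k)\|\,\sqrt{2\gamma_0\langle H_B\rangle}=O(R).
\]
Adding the three contributions proves Eq.~(\ref{main}).\\

\noindent{\bf Appendix D. Potentials with negative $\zeta$}\\
Consider a period of length $\ell=3$ made of two boxes. The first has length $2$ and $V=3\pi^2/8$, and the second has length $1$ and $V=0$. At both junctions we place a delta barrier of strength $\beta$.

Let $\Delta(\epsilon)$ be the trace of the transfer matrix over one period. The band satisfies $\Delta(\epsilon(k))=2\cos k\ell$ \cite{eastham}. Differentiating twice at $k=0$ gives
\begin{equation}\label{disc}
m^*=|\Delta'(\epsilon_0)|/2\ell^2 .
\end{equation}
Each barrier adds $2M\beta\psi$ to $\psi'$. Hence $\Delta$ is a quadratic polynomial in $\beta$ whose coefficients are entire functions of $\epsilon$. Its leading term is $(2M\beta)^2S_1S_2$, with
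\[
S_1=\frac{\sin2\mu_1}{\mu_1},\quad \mu_1^2=2M\left(\epsilon-\frac{3\pi^2}8\right),\qquad S_2=\frac{\sin\mu_2}{\mu_2},\quad\mu_2^2=2M\epsilon .
\]
The first zeros of $S_1$ and $S_2$ are simple. They are the lowest levels of the closed boxes, $3\pi^2/8+\pi^2/8M$ and $\pi^2/2M$. As $\beta\to\infty$, monotone convergence of the quadratic forms shows that $\epsilon_0$ increases to the smaller of these levels, which we call $\epsilon_D$. By Eq.~(\ref{disc}),
\[
\lim_{\beta\to\infty}\frac{m^*}{\beta^2}=\frac{2M^2}{\ell^2}\left|(S_1S_2)'(\epsilon_D)\right| .
\]
For $M=1/2$ the two levels differ, the zero of $S_1S_2$ is simple, and the limit is positive. For $M=1$ they coincide, the zero is double, and the limit vanishes. Thus $m^*(1)/m^*(1/2)\to0$ as $\beta\to\infty$.

Now fix a large $\beta$ and convolve the potential with a narrow smooth probability density. As its width tends to zero, the transfer matrices converge locally uniformly in the complex variable $\epsilon$, and the bottom of the spectrum converges. So do $m^*(1)$ and $m^*(1/2)$, by Eq.~(\ref{disc}). We obtain smooth periodic potentials for which $m^*(1)/m^*(1/2)$ is arbitrarily small. By the mean value theorem in the variable $\ln M$, there is a mass $M\in(1/2,1)$ at which
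\[
\zeta=\log_2\frac{m^*(1)}{m^*(1/2)} .
\]
This number lies below any prescribed bound when $\beta$ is large enough and the smoothing is narrow enough.

\end{document}
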